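\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{A short proof of the local limit theory for log-concave
density estimators with a known mode or a center of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Doss and Wellner for the
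maximum likelihood estimator of a log-concave density which (a) has a known
mode or (b) is symmetric about a known point. The proof yields existence and
uniqueness of the limit processes, convergence of the rescaled estimators and
their derivatives as processes, and the pointwise limit laws at the mode and
away from it. The unconstrained estimator is treated at the same time, so its
limit theory is not assumed. The log-density needs only a second-order
expansion at the point of interest.

The main steps are deterministic. One projection inequality controls the
distance between knots, for the estimators and for their limits. Uniqueness
of the limit follows from a Liouville argument for the inequality
$uu''''\le0$, and holds for every continuous noise path of at most linear
growth.
\end{abstract}

\section{Introduction and overview}

A log-concave density on $\RR$ can be estimated by maximum likelihood without
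a tuning parameter. The estimator has no closed form, and its local behavior
has to be extracted from the inequalities that characterize it.

For the unconstrained estimator (MLE), consistency is due to \citet{PWM}, the
characterization and uniform rates to \citet{DR}, and the pointwise limit law
to \citet{BRW}. That law is expressed through the ``invelope'' of integrated
Brownian motion, which \citet{GJWa} constructed and \citet{GJWb} applied to
convex densities and regression functions. \citet{DW} obtained the limit
theory in two subclasses:
\begin{itemize}
\item densities with a given mode, which form the null hypothesis of the
likelihood ratio test of \citet{DWmode};
\item symmetric densities, which are the components of the mixtures in
\citet{BD}.
\end{itemize}
For related developments see \citet{Doss19} and \citet{DHS}.

The proof of Doss and Wellner is the only one we know, and it is long. Knots
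near the mode are located by several explicit perturbations and a maximal
inequality for VC classes. Uniqueness of the constrained limit needs a second
analysis of knots, a description of the contact set, and a comparison with the
unconstrained invelope that is uniform over the line. The argument also draws
on \citet{GJWa}, \citet{BRW} and \citet{Doss13}.

We prove the following without using the limit theorems or lemmas of those
works:
\begin{enumerate}[label=(\alph*)]
\item existence and uniqueness of the three limit processes
(Theorem~\ref{thm:limit});
\item the pointwise limit laws, at the mode and elsewhere
(Theorem~\ref{thm:point});
\item the joint convergence of the local processes, which is the main result
(Theorem~\ref{thm:process}).
\end{enumerate}
These contain Theorems 4.1, 4.2, 4.4, 4.5 and 4.7--4.9 of \citet{DW}, in the
numbering of the arXiv version. Apart from textbook facts, the one outside
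ingredient is the strong approximation of the empirical process.

The overall plan is that of \citet{GJWb}: find knots, deduce local bounds,
pass to a subsequence, and identify the limit. Testing the characterization
between two knots goes back to \citet{Mammen}, the mean value step in
Proposition~\ref{prop:stable} is in \citet{GJWb}, and our consistency proof
follows \citet{PWM}. The function $u'^2-uu''$ behind our uniqueness proof is
classical in the theory of fourth-order equations \citep{Miranda,Payne}, and
the cutoff estimate is of Caccioppoli type. To our knowledge, what is new is
the use of these last two tools for the invelope, together with the single gap
inequality of Lemma~\ref{lem:gap}.

Sections~\ref{sec:finite} and~\ref{sec:cons} record the characterization and
consistency of the estimators. Section~\ref{sec:limits} states the theorems,
and Section~\ref{sec:outlook} mentions what is left aside.
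Section~\ref{sec:outline} outlines the proof and Section~\ref{sec:proofs}
gives it in full. As in \citet{DW}, the labels A, B and C refer to the
unconstrained, mode-constrained and symmetric problems.

\section{Finite sample properties of the estimators}\label{sec:finite}

\subsection{Notation and terminology}

Let $X_1,\dots,X_n$ be i.i.d.\ with log-concave density $f_0=e^{\vp_0}$, law
$P_0$ and distribution function $F_0$. We consider three classes of closed
proper concave functions $\RR\to[-\infty,\infty)$:
\begin{enumerate}[label=\Alph*.]
\item all of them;
\item those that attain their maximum at a given point $m$;
\item the even ones.
\end{enumerate}
In each case $\vp_0$ is assumed to lie in the class. Let $\PP_n$ be the
empirical measure of the sample in cases A and B, and that of the $2n$ points
$\pm X_i$ in case C. Let $\FF_n$ be its distribution function. The MLE $\vp_n$
of $\vp_0$ maximizes
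\[
  \Psi_n(\vp)=\PP_n\vp-\int e^{\vp(x)}\,dx
\]
over the class. In case C, symmetrizing the sample does not change $\Psi_n$ on
the class. The MLE's exist almost surely for $n\ge2$ (\citealp{DR};
\citealp[Theorem 2.1]{DW}), and we shall use only that they are maximizers.
Put $f_n=e^{\vp_n}$ and $F_n(x)=\int_{-\infty}^xf_n$.

A \emph{knot} of a concave function $g$ is an interior point of its domain
that has no neighborhood on which $g$ is affine. The knots form the support of
the nonpositive measure $dg'$. Derivatives are taken from the right unless we
say otherwise.

\subsection{The optimality conditions}

Set
\[
  s=\FF_n-F_n,\qquad d_L(x)=\int_{-\infty}^x s,\qquad
  d_R(x)=-\int_x^\infty s .
\]
The following conditions are known. We include their short proof.

\begin{lemma}\label{lem:char}
The function $f_n$ is a density with compact support, and $\vp_n$ has finitely
many knots.
\begin{itemize}
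\item In cases A and C, $d_L\ge0$, with equality at the knots.
\item In case B, $d_L\ge0$ on $(-\infty,m]$ and $d_R\ge0$ on $[m,\infty)$,
with equality at the knots in $(-\infty,m)$ and $(m,\infty)$ respectively. If
$m$ is interior to the support of $f_n$, then
$d_L(m)\vp_n'(m-)=d_R(m)\vp_n'(m+)=0$.
\end{itemize}
\end{lemma}

\section{Consistency}\label{sec:cons}

No global rate of convergence is needed. The following statement about a fixed
sequence of samples is enough.

\begin{lemma}\label{lem:cons}
Suppose that $\PP_n\vp_0\to P_0\vp_0$ and that
$\eps_n:=\sup_J|\PP_n(J)-P_0(J)|\to0$, where $J$ ranges over intervals. Then,
in all three cases, $\vp_n\to\vp_0$ uniformly on compact subsets of the
interior of $\{f_0>0\}$.
\end{lemma}

\section{Local limit processes and limiting distributions}\label{sec:limits}

\subsection{The limit processes}

Fix $\kappa,\sigma>0$ and let $W$ be a standard two-sided Brownian motion with
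$W(0)=0$. Put
\[
  Q(t)=-\kappa t^2,\qquad X(t)=\sigma W(t)-\frac{\kappa t^3}{3},\qquad
  Y_\tau(t)=\int_\tau^t\{X(r)-X(\tau)\}\,dr .
\]
The \emph{canonical} parameters are $\kappa=12$ and $\sigma=1$. For a concave
$g:\RR\to\RR$ with a maximum at $0$, let $\tau_L$ be the supremum of its
negative knots and $\tau_R$ the infimum of its positive knots, and let
\[
  \tau_-=\sup\{\text{knots }t: g'>0\text{ on }(-\infty,t)\},\qquad
  \tau_+=\inf\{\text{knots }t: g'<0\text{ on }(t,\infty)\}.
\]

\begin{theorem}\label{thm:limit}
With probability one, each of the following problems has exactly one solution.
The solutions are measurable functions of $W$.
\begin{enumerate}[label=\Alph*.]
\item Find $H\le Y_0$ on $\RR$ such that $\wh\vp=H''$ is concave and
$\int(H-Y_0)\,d\wh\vp'=0$.
\item Find $H_L$ on $(-\infty,0]$ and $H_R$ on $[0,\infty)$ whose second
derivatives join to a concave function $\wh\vp^0$ with a maximum at $0$, such
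that $\tau_L$ and $\tau_R$ are finite and
\begin{enumerate}[label=(\roman*)]
\item $\int_{\tau_L}^{\tau_R}(\wh\vp^0\,dt-dX)=0$;
\item $H_L\le Y_{\tau_L}$ and $H_R\le Y_{\tau_R}$;
\item $\int_{(-\infty,\tau_-]}(H_L-Y_{\tau_L})\,d(\wh\vp^0)'
 =\int_{[\tau_+,\infty)}(H_R-Y_{\tau_R})\,d(\wh\vp^0)'=0$.
\end{enumerate}
\item Find $H^+$ on $[0,\infty)$ whose second derivative extends to an even
concave function $\wh\psi^0$, such that $\tau_R$ is finite and
\begin{enumerate}[label=(\roman*)]
\item $\int_0^{\tau_R}(\wh\psi^0\,dt-dX)=0$;
\item $H^+\le Y_{\tau_R}$;
\item $\int_{[\tau_+,\infty)}(H^+-Y_{\tau_R})\,d(\wh\psi^0)'=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Pointwise limit theory}

\noindent\textbf{Curvature Assumption.} The point $x_0$ is interior to
$\{f_0>0\}$, and for some $\kappa>0$,
\begin{equation}\label{eq:curv}
  \vp_0(x_0+y)=\vp_0(x_0)+\vp_0'(x_0)y-\kappa y^2+o(y^2)\qquad(y\to0).
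\end{equation}
The expansion holds, with $\kappa=|\vp_0''(x_0)|/2$, whenever $\vp_0''(x_0)$
exists and is negative. To each case we attach a noise level and a limit
process:
\begin{center}
\begin{tabular}{llc}
Case & Limit process $g$ & $\sigma^2$\\ \hline
A & $\wh\vp$ & $1/f_0(x_0)$\\
B & $\wh\vp^0$ if $x_0=m$, and $\wh\vp$ otherwise & $1/f_0(x_0)$\\
C & $\wh\psi^0$ if $x_0=0$, and $\wh\vp$ otherwise & $1/(2f_0(x_0))$
\end{tabular}
\end{center}
Let $g_*$ be the same process with the canonical parameters, and put
\[
  \lambda=(\kappa\sigma^4/12)^{1/5},\qquad \gamma=(\kappa/(12\sigma))^{2/5}.
\]

\begin{theorem}\label{thm:point}
Under the Curvature Assumption, in each of the cases A, B and C,
\[
\begin{pmatrix}
 n^{2/5}(f_n-f_0)(x_0)\\ n^{1/5}(f_n'-f_0')(x_0)\\
 n^{2/5}(\vp_n-\vp_0)(x_0)\\ n^{1/5}(\vp_n'-\vp_0')(x_0)
\end{pmatrix}
\to_d
\begin{pmatrix}
 f_0(x_0)\lambda\,g_*(0)\\ f_0(x_0)\lambda\gamma\,g_*'(0)\\
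 \lambda\,g_*(0)\\ \lambda\gamma\,g_*'(0)
\end{pmatrix}.
\]
The same holds with left derivatives on both sides.
\end{theorem}

In cases A and B,
\[
  \lambda=\Big(\frac{|\vp_0''(x_0)|}{4!\,f_0(x_0)^2}\Big)^{1/5},\qquad
  \lambda\gamma=\Big(\frac{|\vp_0''(x_0)|^3}{(4!)^3f_0(x_0)}\Big)^{1/5}.
\]
In case C these are multiplied by $2^{-2/5}$ and $2^{-1/5}$ respectively. They
are the constants of \citet{DW}.

\subsection{Local process limit theory}

Define
\[
  g_n(t)=n^{2/5}\big\{\vp_n(x_0+n^{-1/5}t)-\vp_0(x_0)
  -n^{-1/5}t\,\vp_0'(x_0)\big\}.
\]
On any given compact set, $g_n$ is finite with probability tending to one. Let
$\mathcal C_\infty$ be the continuous functions on $\RR$, with uniform
convergence on compact sets. Let $\mathcal D_\infty$ be the c\`adl\`ag
functions, with Skorokhod $M_1$ convergence on the compact intervals whose
endpoints are continuity points of the limit.

\begin{theorem}\label{thm:process}
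Under the Curvature Assumption, in each of the cases A, B and C,
\[
  \big(g_n,\ g_n',\ g_n'(0-),\ g_n'(0+)\big)\to_d
  \big(g,\ g',\ g'(0-),\ g'(0+)\big)
  \quad\text{in }\mathcal C_\infty\times\mathcal D_\infty\times\RR^2 .
\]
If $\vp_0$ has a maximum at $m$, the convergences in cases A and B hold
jointly, and both limits are built from the same $W$.
\end{theorem}

\begin{remark}
The last two coordinates are listed because $M_1$ convergence says nothing
about the derivative at a kink of the limit, and $\wh\vp^0$ is allowed a kink
at $0$. In case C with $x_0=0$, $g'$ is the derivative of an even function, so
it changes sign under $t\mapsto-t$.
\end{remark}

\section{Outlook}\label{sec:outlook}

We do not revisit the Hellinger rates or the result on the maximum functional
in \citet{DW}, and we do not treat points where $\vp_0''$ vanishes. The three
results of the next section make no reference to likelihood or to Brownian
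motion. It would be interesting to extend them to drifts $-t^k$ with $k>2$
even, and to other side conditions, such as the prescribed value in
\citet{Doss19}.

\section{Outline of the proofs}\label{sec:outline}

The rescaled estimators and their limits solve the same kind of deterministic
problem. Fix $\kappa$, and with it $Q$. Let $I\ni0$ be an open interval, and
let $Z:I\to\RR$ and $w:I\to[1/2,2]$ be measurable, with $Z$ locally bounded.
We think of $Z$ as noise. The weight $w$ will absorb the nonlinearity of
$\vp\mapsto e^\vp$ exactly.

\begin{definition}
A \emph{free fit} to $(Z,w)$ is a triple $(g,S,D)$ of real functions on $I$
such that
\begin{enumerate}[label=(F\arabic*)]
\item $g$ is concave, and $S(t)-Z(t)-\int_0^tw(Q-g)$ is constant;
\item $D\ge0$, and $D$ is an indefinite integral of $S$;
\item $D=S=0$ at every knot of $g$.
\end{enumerate}
In a \emph{modal fit}, $g$ has a maximum at $0$, and $0$ is not counted as a
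knot. We require (F1) and (F3), we require (F2) separately on each side of
$0$, so that $D$ may jump there, and we add
\begin{enumerate}[label=(F4)]
\item $D(0-)g'(0-)=D(0+)g'(0+)=0$.
\end{enumerate}
A \emph{gap} of a fit is an interval $[a,b]$, $a<b$, whose endpoints are knots
and whose interior contains no knot.
\end{definition}

The proof rests on three results.

\begin{lemma}[Gap inequality]\label{lem:gap}
There is a constant $C_0=C_0(\kappa)$ such that, for every gap $[a,b]$ of
every free or modal fit,
\[
  h^5+\int_a^bD\le C_0h^2\omega,\qquad\text{where }
  h=b-a,\quad\omega=\sup_{[a,b]}|Z-Z(a)|.
\]
\end{lemma}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $Z$ be continuous on $\RR$, with $Z(t)=O(|t|)$ as $|t|\to\infty$. Then
$(Z,1)$ has at most one free fit and at most one modal fit on $\RR$. The knots
of such a fit are unbounded in both directions.
\end{proposition}

\begin{proposition}[Stability]\label{prop:stable}
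Let $Z$ be as in Proposition~\ref{prop:unique}, and put $\eta=1/(32C_0)$. Let
$(g_n,S_n,D_n)$ be fits to $(Z_n,w_n)$ on intervals $I_n$, all free or all
modal, each with finitely many knots. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the smallest and largest knots of $g_n$ tend to $-\infty$ and $+\infty$;
\item $w_n\to1$ and $Z_n\to Z$ uniformly on compact sets;
\item $|Z_n(t)|\le K(1+|t|)+\eta|t|^3$ on $I_n$, for some $K$ and all large
$n$.
\end{enumerate}
Then $(Z,1)$ has a fit $(g,S,D)$ of the same type on $\RR$, and $g_n\to g$
uniformly on compact sets. If $(D(0+),S(0))\ne(0,0)$, then
$g_n'(0+)\to g'(0+)$, and likewise at $0-$.
\end{proposition}

Lemma~\ref{lem:gap} is used twice. It places knots of $g_n$ within a bounded
distance of any point, which gives compactness. In the limit problem it gives
$D(t)=O(|t|^{4/3})$, and the Liouville argument needs only $o(|t|^{3/2})$.
After that it remains to check that the MLE's satisfy the hypotheses of
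Proposition~\ref{prop:stable}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Sections~\ref{sec:finite} and~\ref{sec:cons}}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
In case C, $\Psi_n$ is concave and invariant under reflection, so averaging
$\vp$ with $\vp(-\,\cdot)$ does not decrease it. Hence $\vp_n$ maximizes
$\Psi_n$ over all concave functions, and we may argue as in case A.

Interpolate $\vp_n$ linearly between the atoms of $\PP_n$ (together with $m$
in case B), and put $-\infty$ outside their convex hull. The result is in the
class, lies below $\vp_n$, and has the same $\PP_n$-integral. By optimality it
equals $\vp_n$.

If $\Delta$ is continuous and $\vp_n+\eps\Delta$ is in the class for small
$\eps>0$, differentiation at $\eps=0$ gives $\int\Delta\,d(\FF_n-F_n)\le0$.
The choices $\Delta=\pm1$ show that $f_n$ is a density. Therefore
\[
  d_L(x)=\int(x-y)_+\,d(\FF_n-F_n)(y),\qquad
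  d_R(x)=\int(y-x)_+\,d(\FF_n-F_n)(y).
\]
The choice $\Delta=-(x-\cdot)_+$ is allowed for all $x$ in case A, and for
$x\le m$ in case B. Its negative is also allowed if $x$ is a knot, provided
that $\vp_n'(m-)>0$ when $x=m$ in case B. This proves the claims about $d_L$.
Those about $d_R$ follow by reflection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
Since $f_0$ is bounded and has exponential tails, $P_0|\vp_0|$ and
$\int\sqrt{f_0}$ are finite. By optimality, $\PP_n\vp_n\ge\PP_n\vp_0$.

Let $M=\max\vp_n$ and $J_r=\{\vp_n\ge M-r\}$. The interval $J_1$ has length at
most $e^{1-M}$, so by concavity $J_r$ has length at most $re^{1-M}$ for
$r\ge1$. If $M\ge1$, the choice $r=3M$ gives
\[
  \PP_n\vp_0\le M-3M\{1-\PP_n(J_{3M})\}
  \le-2M+3M\{\eps_n+3Me^{1-M}\|f_0\|_\infty\}.
\]
Hence $M$ stays bounded above.

For fixed $\delta>0$, the functions $\log(f_n+\delta)$ are therefore uniformly
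bounded. Their upper level sets are intervals, so
$(\PP_n-P_0)\log(f_n+\delta)\to0$. Using $\log y\le2(\sqrt y-1)$, we obtain
\[
  o(1)\le P_0\log\frac{f_n+\delta}{f_0}
  \le2\int\sqrt{f_nf_0}-2+2\sqrt\delta\int\sqrt{f_0}.
\]
As $\delta$ is arbitrary, $\sqrt{f_n}\to\sqrt{f_0}$ in $L_2$. Thus every
subsequence has a further subsequence that converges almost everywhere.
Concave functions that converge to a finite limit on a dense subset of an open
interval converge uniformly on its compact subsets
\citep[Theorem 10.8]{Rock}.
\end{proof}

\subsection{Proof of the gap inequality}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Here $C$ denotes constants that depend only on $\kappa$. Put $c=0$ if the fit
is modal and $a<0<b$, and $c=a$ otherwise. Let $V$ be the linear space of
continuous functions on $[a,b]$ that are affine on $[a,c]$ and on $[c,b]$,
constant on $[a,c]$ if $D(c-)>0$, and constant on $[c,b]$ if $D(c+)>0$. When
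$c=a$, this is the space of all affine functions.

Let $Q_c(t)=-\kappa(t-c)^2$. Then $Q-Q_c\in V$, and $g\in V$ by (F4). Let $p$
be the orthogonal projection of $Q_c$ on $V$ for the inner product
$\langle u,v\rangle=\int_a^buvw$, and put $\Delta=Q_c-p$. Since
$Q-g-\Delta\in V$,
\[
  \langle\Delta,Q-g\rangle=\|\Delta\|^2 .
\]

We compute $\int_a^b\Delta'S$ in two ways. First integrate by parts on each
piece, using $S=D'$ and $\Delta''=-2\kappa$. There are no boundary terms,
because $D(a)=D(b)=0$ and $\Delta'(c\pm)D(c\pm)=-p'(c\pm)D(c\pm)=0$. The
result is $2\kappa\int_a^bD$. Next write $S=Z-Z(a)+A$, where
$A(t)=\int_a^tw(Q-g)$. Since $S(b)=0$, we have $|A(b)|\le\omega$. Integrating
$\Delta'A$ by parts, we find
\begin{equation}\label{eq:gap}
  2\kappa\int_a^bD+\|\Delta\|^2
  =\int_a^b\Delta'\,\{Z-Z(a)\}+\Delta(b)A(b)
  \le\omega\Big(\int_a^b|\Delta'|+|\Delta(b)|\Big).
\end{equation}

It remains to estimate $\Delta$. Let $J$ be the longer of the two pieces, so
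that $|J|\ge h/2$. As $p$ is affine on $J$, scaling gives
$\|\Delta\|^2\ge h^5/C$. Also $\|p\|\le\|Q_c\|\le Ch^{5/2}$, so $|p|\le Ch^2$
on $J$, and in particular at $c$.

If the other piece $J'$ is not a single point, write $p=p(c)+\beta e$ on it,
where $e(t)=|t-c|/|J'|$ on $J'$ and $e=0$ on $J$. If $\beta\ne0$, then
$e\in V$, and $\langle\Delta,e\rangle=0$ gives
\[
  |\beta|\,|J'|/6\le|\beta|\,\|e\|^2
  =|\langle Q_c-p(c),e\rangle|\le Ch^2|J'|.
\]
So $|\Delta|\le Ch^2$ on all of $[a,b]$. Since $\Delta$ is concave on each
piece, also $\int_a^b|\Delta'|\le Ch^2$. Insert these bounds in
\eqref{eq:gap}.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
\emph{Step 1: growth of $D$.} If $g$ were affine on a half-line, (F1) and (F2)
would give $D(t)=-\kappa t^4/12+O(|t|^3)$ there, contrary to $D\ge0$. So the
knots are unbounded in both directions.

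For large $|t|$, either $t$ is a knot and $D(t)=0$, or $t$ lies in a gap
$[a,b]$ that does not contain $0$. In the second case $\omega=O(|t|+h)$, and
$h^3\le C_0\omega$ by Lemma~\ref{lem:gap}. Hence $h=O(|t|^{1/3})$ and
$\omega=O(|t|)$. Let $N(r)=\int_a^r\{Z-Z(a)\}$, so that $|N|\le h\omega$ on
$[a,b]$. On this interval $D-N$ is a polynomial of degree four. By equivalence
of norms on such polynomials, and by Lemma~\ref{lem:gap} again,
\[
  \sup_{[a,b]}|D-N|\le\frac Ch\int_a^b|D-N|\le C'h\omega .
\]
Therefore
\begin{equation}\label{eq:growth}
  D(t)=O(|t|^{4/3})\qquad(|t|\to\infty).
\end{equation}

\emph{Step 2: a monotone quantity.} Take two fits $(g_i,S_i,D_i)$ of the same
type, and put $u=D_2-D_1$ and $v=g_1-g_2$. The noise cancels in the
difference: $u'=S_2-S_1$ is continuously differentiable on $\RR$, and $u''=v$.
In the modal case $u$ itself may jump at $0$. The function
\[
  \Lambda=u'v-uv'
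\]
has locally bounded variation. By (F3), $D_i\,dg_i'=0$, so
\[
  d\Lambda=v^2\,dt-u\,dv'=v^2\,dt-D_2\,dg_1'-D_1\,dg_2'\ \ge\ v^2\,dt .
\]
This calculation is valid on $\RR$ for free fits, and off $0$ for modal fits.
In the latter case (F4) gives $uv'=D_2g_1'+D_1g_2'$ at $0\pm$. This is
nonnegative at $0-$ and nonpositive at $0+$, so $\Lambda$ can only jump
upward. Thus $d\Lambda\ge v^2\,dt$ on all of $\RR$ in both cases.

\emph{Step 3: cutoff.} Let $\rho:\RR\to[0,1]$ be smooth, equal to $1$ on
$[-1,1]$ and to $0$ off $[-2,2]$. Put $\chi(t)=\rho(t/R)^4$. Then
$|\chi''''|\le CR^{-4}$ and $|\chi''|\le CR^{-2}\sqrt\chi$. Off $0$ we have
$\Lambda=(u^2/2)'''-2(uv)'$ almost everywhere, and $\chi'$ vanishes near $0$.
Hence
\[
  \int\chi v^2\le-\int\chi'\Lambda
  =\frac12\int\chi''''u^2-2\int\chi''uv
  \le\frac12\int\chi v^2+\frac{C'}{R^4}\int_{-2R}^{2R}u^2 .
\]
By \eqref{eq:growth}, the last term is $O(R^{-1/3})$. Letting $R\to\infty$
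gives $g_1=g_2$. Finally, $g$ determines $S$ and $D$, because both vanish at a
knot on each side of $0$.
\end{proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Throughout, $n$ is large, and ``bounded'' means bounded uniformly in $n$.

\emph{Step 1: knots.} Fix $T>0$. By (a), $g_n$ has a gap $[a,b]$ with
$a\le T<b$. Let $r=\max(|a|,b)$. If $r\ge2T$, then $b-a\ge r/2$, and
Lemma~\ref{lem:gap} and (c) give
\[
  r^3/8\le2C_0\{K(1+r)+\eta r^3\}=2C_0K(1+r)+r^3/16 .
\]
So $r$ is bounded. Thus for every $T$ there is a bounded sequence of knots to
the right of $T$. By symmetry there is one to the left of $-T$.

\emph{Step 2: values.} Applying Step 1 twice, choose bounded knots $a,b>T$
with $b-a\ge1$. By (F1) and (F3),
\[
  \int_a^bw_n(Q-g_n)=Z_n(a)-Z_n(b),
\]
which is bounded. By the mean value theorem, $g_n$ is bounded at some point of
$[a,b]$. In this way we find bounded points $t_1<t_2<-T$ and $t_3>T$, with
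$t_2-t_1\ge1$, at which $g_n$ is bounded. On $[-T,T]$, the concave function
$g_n$ lies above $\min\{g_n(t_2),g_n(t_3)\}$, and below the line through its
values at $t_1$ and $t_2$. So $g_n$ is bounded on compact sets.

\emph{Step 3: the limit.} Any subsequence has a further one along which $g_n$
converges uniformly on compact sets to a concave function $g$
\citep[Theorem 10.9]{Rock}, and along which one positive and one negative knot
converge. Integrating from these knots and using (b), we see that $S_n\to S$
and $D_n\to D$ uniformly on bounded sets. The limit satisfies (F1) and (F2)
for $(Z,1)$, and $g$ has a maximum at $0$ in the modal case. Every knot of $g$
is a limit of knots of $g_n$, because a limit of affine functions is affine.
This gives (F3).

Suppose that $(D(0+),S(0))\ne(0,0)$. Then for some $\eps>0$ and all large $n$,
one of $D_n$ and $S_n$ has no zero in $(0,\eps)$. So $g_n$ is affine on
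$[0,\eps]$, and $g_n'(0+)\to g'(0+)$. In the modal case, if $D(0+)>0$, then
$g_n'(0+)=0$ for large $n$, and hence $g'(0+)=0$. The same reasoning applies
at $0-$, which gives (F4).

Thus $(g,S,D)$ is a fit to $(Z,1)$. By Proposition~\ref{prop:unique} it does
not depend on the subsequence, so the convergences hold along the whole
sequence.
\end{proof}

\subsection{Proofs for the limit processes and the limit theory}

Let $W^{\rm odd}(t)=\operatorname{sign}(t)W(|t|)$. Almost surely, both
$\sigma W$ and $\sigma W^{\rm odd}$ satisfy the hypothesis of
Proposition~\ref{prop:unique}. We first restate the problems of
Theorem~\ref{thm:limit} in terms of fits.

\begin{lemma}\label{lem:translate}
The solutions of problems A, B and C correspond one-to-one to the free fits to
$(\sigma W,1)$, the modal fits to $(\sigma W,1)$, and the free fits to
$(\sigma W^{\rm odd},1)$, respectively. The concave function in the solution
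is the function $g$ of the fit.
\end{lemma}

\begin{proof}
Given a solution, let $D$ be the relevant difference $Y_\tau-H\ge0$. It is
taken on each side of $0$ in B, and is extended evenly in C. Let $S=D'$. Then
$dS=dZ+(Q-g)\,dt$ for the stated noise $Z$, except possibly at $0$ in B and C.

In A, the integral condition says that $D=0$ at the knots. In B and C, all
positive knots are at least $\tau_+$. Moreover, $\tau_+=0$ exactly when
$g'(0+)<0$ or positive knots accumulate at $0$. The left side is similar. So
(iii) says that $D=0$ at the nonzero knots and that (F4) holds. In C this
includes $D(0)=0$ if $0$ is a knot.

Where $D$ is differentiable and vanishes, it has a minimum, so $S=0$ there. By
continuity, $S(\tau_R+)=S(\tau_L-)=0$. Hence (i) says that $S(0-)=S(0+)$ in B,
and that $S(0+)=0$ in C. In both cases $S$ is continuous at $0$, and we have a
fit.

Conversely, a fit has knots on both sides of $0$ by
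Proposition~\ref{prop:unique}. A free fit to an odd function is even, because
$(g(-t),-S(-t),D(-t))$ is also a fit. The equivalences above then show that
$H=Y_\tau-D$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:limit}, \ref{thm:point}
and~\ref{thm:process}]
Write $x=x_0+n^{-1/5}t$. We use modal fits in case B with $x_0=m$, and free
fits otherwise. Let $Z=\sigma W^{\rm odd}$ in case C with $x_0=0$, and
$Z=\sigma W$ otherwise.

Using \eqref{eq:curv}, choose $\delta>0$ so small that on
$[x_0-\delta,x_0+\delta]$:
\begin{itemize}
\item $|\vp_0-\vp_0(x_0)|\le1/2$;
\item the remainder in \eqref{eq:curv} is at most $\eta y^2$ in absolute
value;
\item $\vp_0$ is affine neither on $[x_0-\delta,x_0-\delta/2]$ nor on
$[x_0+\delta/2,x_0+\delta]$.
\end{itemize}
The last property holds because the second difference of $\vp_0$ at the
endpoints and midpoint of either interval is $-\kappa\delta^2/8+o(\delta^2)$.
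We also require that $[x_0-\delta,x_0+\delta]$ lie in the interior of
$\{f_0>0\}$, and that it exclude $m$ (case B) or $0$ (case C) unless that
point is $x_0$. Put $I_n=(-\delta n^{1/5},\delta n^{1/5})$.

\emph{Step 1: the noise.} Let $\xi_i=X_i$ in cases A and B. In case C let
$\xi_i=|X_i|$ if $x_0\ge0$, and $\xi_i=-|X_i|$ if $x_0<0$. The $\xi_i$
determine the estimator. Let $G$ and $\GG_n$ be their true and empirical
distribution functions. For $t\in I_n$,
\begin{equation}\label{eq:noise}
\begin{split}
  Z_n^*(t)&:=\frac{n^{3/5}}{f_0(x_0)}
    \big\{(\FF_n-F_0)(x)-(\FF_n-F_0)(x_0)\big\}\\
  &\phantom{:}=\sigma^2n^{3/5}\big\{(\GG_n-G)(x)-(\GG_n-G)(x_0)\big\},
\end{split}
\end{equation}
and $G'(x_0)=\sigma^{-2}$. In case C with $x_0=0$ this holds for $t\ge0$, and
$Z_n^*$ is odd up to a uniform error $O(n^{-2/5})$.

By \citet{KMT}, for each $n$ the sample can be coupled with a Brownian bridge
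$B_n$ so that
\[
  \sup_x\big|\sqrt n(\GG_n-G)(x)-B_n(G(x))\big|=O_p(n^{-1/2}\log n).
\]
We build all the bridges from $W$. Let $u_0=G(x_0)$ and, for $0\le u\le1$, put
\[
  V_n(u)=\sigma^{-1}n^{-1/10}\big\{W(\sigma^2n^{1/5}(u-u_0))
        -W(-\sigma^2n^{1/5}u_0)\big\},\qquad
  B_n(u)=V_n(u)-uV_n(1).
\]
Here $V_n$ is a standard Brownian motion. Draw the $n$th sample from its
conditional law given $B_n$, using a uniform variable $U$ independent of $W$.
With $y_n(t)=\sigma^2n^{1/5}\{G(x)-u_0\}$, \eqref{eq:noise} becomes
\begin{equation}\label{eq:couple}
  Z_n^*(t)=\sigma W(y_n(t))-n^{-1/10}V_n(1)\,y_n(t)+o_p(1),
\end{equation}
uniformly in $t$. Moreover $y_n(t)\to t$ uniformly on compact sets, and
$|y_n(t)|\le2\sigma^2\|f_0\|_\infty|t|$.

Every subsequence has a further one along which, almost surely, the hypotheses
of Lemma~\ref{lem:cons} hold and both $n^{-1/10}V_n(1)$ and the error in
\eqref{eq:couple} tend to $0$. Fix such a subsequence, and such an outcome
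with $W(t)=O(|t|)$. Then $Z_n^*\to Z$ uniformly on compact sets, and
$|Z_n^*(t)|\le K(1+|t|)$ on $I_n$ for some $K$ and all large $n$.

\emph{Step 2: the estimator is a fit.} By Lemma~\ref{lem:cons},
$\vp_n\to\vp_0$ uniformly on $[x_0-\delta,x_0+\delta]$. Hence, for large $n$,
$\vp_n$ has a knot inside each of the two outer intervals above. This is
hypothesis (a) of Proposition~\ref{prop:stable}. Also
\[
  w_n(t)=\int_0^1\exp\{\theta\vp_n(x)+(1-\theta)\vp_0(x)-\vp_0(x_0)\}\,d\theta
\]
lies in $[1/2,2]$ on $I_n$, and tends to $1$ uniformly on compact sets.

Define $q_n$ like $g_n$, with $\vp_0$ in place of $\vp_n$. Then $q_n\to Q$
uniformly on compact sets, $|q_n-Q|\le\eta t^2$ on $I_n$, and
\begin{equation}\label{eq:exact}
  n^{2/5}(f_0-f_n)(x)/f_0(x_0)=w_n(t)\{q_n(t)-g_n(t)\}.
\end{equation}
Let $d=d_R$ in case B for $x>m$, and $d=d_L$ otherwise. Put
\[
  S_n(t)=\frac{n^{3/5}s(x)}{f_0(x_0)},\qquad
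  D_n(t)=\frac{n^{4/5}d(x)}{f_0(x_0)},\qquad
  Z_n(t)=Z_n^*(t)+\int_0^tw_n(q_n-Q).
\]
Identity \eqref{eq:exact} gives (F1). Lemma~\ref{lem:char} gives (F2), the
equality $D_n=0$ at the knots, and (F4) in the modal case, where
$\vp_0'(m)=0$.

At a knot, $d$ has a local minimum, so $s(x-)\le0\le s(x)$ and therefore
$|s(x)|\le1/n$. At these finitely many points we reset $S_n$ to $0$, and
change $Z_n$ by the same amount, which is $O(n^{-2/5})$. Now $(g_n,S_n,D_n)$
is a fit to $(Z_n,w_n)$ on $I_n$. By Step 1 and the bounds on $q_n-Q$,
hypotheses (b) and (c) hold.

Proposition~\ref{prop:stable} now shows that $(Z,1)$ almost surely has a
unique fit $(g,S,D)$ of the relevant type, and that $g_n\to g$ uniformly on
compact sets along our subsequence. By Lemma~\ref{lem:translate}, $g$ is the
process in the table. It depends on $W$ alone. Fixing a typical value of $U$
exhibits it as an almost sure limit of measurable functions of $W$.

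\emph{Step 3: derivatives.} By concavity, $g_n'\to g'$ at every continuity
point of $g'$. Monotone functions that converge on a dense subset of a compact
interval, endpoints included, converge in $M_1$
\citep[Corollary 12.5.1]{Whitt}. So $g_n'\to g'$ in $\mathcal D_\infty$.

If $D(0+)=S(0)=0$, then (F1) and (F2) give
\[
  0\le D(t)=\sigma\int_0^tW+O(t^2)\qquad(t\downarrow0).
\]
By scaling, the events $\{\int_0^{1/k}W\le-k^{-3/2}\}$, $k\ge1$, all have the
same positive probability. So infinitely many of them occur with positive
probability, and by Blumenthal's zero-one law with probability one. This
contradicts the last display. Hence $(D(0+),S(0))\ne(0,0)$ almost surely, and
the same holds at $0-$. Proposition~\ref{prop:stable} gives
$g_n'(0\pm)\to g'(0\pm)$. (The same argument shows that a fixed $t\ne0$ is
almost surely not a knot. So the $M_1$ convergence holds almost surely on any
fixed interval $[-c,c]$.)

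The initial subsequence was arbitrary, so all these convergences hold in
probability under our coupling. Cases A and B use the same sample and the same
$W$. This proves Theorem~\ref{thm:process}.

\emph{Step 4: scaling.} If $(g,S,D)$ is a fit to $(Z,1)$ with drift $-12t^2$,
then
\[
  \big(\lambda g(\gamma t),\ \lambda\gamma^{-1}S(\gamma t),\
  \lambda\gamma^{-2}D(\gamma t)\big)
\]
is a fit to $(\lambda\gamma^{-1}Z(\gamma t),1)$ with drift
$-12\lambda\gamma^2t^2$, and conversely. Our constants satisfy
$12\lambda\gamma^2=\kappa$ and $\lambda\gamma^{-1/2}=\sigma$. By Brownian
scaling, existence for one pair $(\kappa,\sigma)$ therefore gives it for all
pairs, and $g=_d\lambda g_*(\gamma\,\cdot)$.

Step 2, with $f_0$ standard normal and $x_0=m=0$, supplies such a pair for
each of the three problems. Together with Proposition~\ref{prop:unique} and
Lemma~\ref{lem:translate}, this proves Theorem~\ref{thm:limit}.

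Finally,
\[
  f_n(x_0)=f_0(x_0)\exp\{n^{-2/5}g_n(0)\},\qquad
  f_n'(x_0\pm)=f_n(x_0)\{\vp_0'(x_0)+n^{-1/5}g_n'(0\pm)\}.
\]
So Theorem~\ref{thm:point} follows from Theorem~\ref{thm:process} and the
scaling relation.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Balabdaoui and Doss(2018)]{BD}
Balabdaoui, F. and Doss, C.~R. (2018). Inference for a two-component mixture
of symmetric distributions under log-concavity. \emph{Bernoulli} \textbf{24},
1053--1071.

\bibitem[Balabdaoui, Rufibach and Wellner(2009)]{BRW}
Balabdaoui, F., Rufibach, K. and Wellner, J.~A. (2009). Limit distribution
theory for maximum likelihood estimation of a log-concave density.
\emph{Ann. Statist.} \textbf{37}, 1299--1331.

\bibitem[Deng, Han and Sen(2020)]{DHS}
Deng, H., Han, Q. and Sen, B. (2020). Inference for local parameters in
convexity constrained models. arXiv:2006.10264.

\bibitem[Doss(2013)]{Doss13}
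Doss, C.~R. (2013). \emph{Shape-Constrained Inference for Concave-Transformed
Densities and their Modes}. Ph.D. thesis, University of Washington.

\bibitem[Doss(2018)]{Doss19}
Doss, C.~R. (2018). Concave regression: value-constrained estimation and
likelihood ratio-based inference. arXiv:1805.09873.

\bibitem[Doss and Wellner(2019a)]{DW}
Doss, C.~R. and Wellner, J.~A. (2019a). Univariate log-concave density
estimation with symmetry or modal constraints. \emph{Electron. J. Stat.}
\textbf{13}, 2391--2461. arXiv:1611.10335.

\bibitem[Doss and Wellner(2019b)]{DWmode}
Doss, C.~R. and Wellner, J.~A. (2019b). Inference for the mode of a
log-concave density. \emph{Ann. Statist.} \textbf{47}, 2950--2976.

\bibitem[D\"umbgen and Rufibach(2009)]{DR}
D\"umbgen, L. and Rufibach, K. (2009). Maximum likelihood estimation of a
log-concave density and its distribution function: basic properties and
uniform consistency. \emph{Bernoulli} \textbf{15}, 40--68.

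\bibitem[Groeneboom, Jongbloed and Wellner(2001a)]{GJWa}
Groeneboom, P., Jongbloed, G. and Wellner, J.~A. (2001a). A canonical process
for estimation of convex functions: the ``invelope'' of integrated Brownian
motion $+t^4$. \emph{Ann. Statist.} \textbf{29}, 1620--1652.

\bibitem[Groeneboom, Jongbloed and Wellner(2001b)]{GJWb}
Groeneboom, P., Jongbloed, G. and Wellner, J.~A. (2001b). Estimation of a
convex function: characterizations and asymptotic theory.
\emph{Ann. Statist.} \textbf{29}, 1653--1698.

\bibitem[Koml\'os, Major and Tusn\'ady(1975)]{KMT}
Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial
sums of independent RV's and the sample DF. I.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{32}, 111--131.

\bibitem[Mammen(1991)]{Mammen}
Mammen, E. (1991). Nonparametric regression under qualitative smoothness
assumptions. \emph{Ann. Statist.} \textbf{19}, 741--759.

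\bibitem[Miranda(1948)]{Miranda}
Miranda, C. (1948). Formule di maggiorazione e teorema di esistenza per le
funzioni biarmoniche di due variabili. \emph{Giorn. Mat. Battaglini}
\textbf{78}, 97--118.

\bibitem[Pal, Woodroofe and Meyer(2007)]{PWM}
Pal, J.~K., Woodroofe, M. and Meyer, M. (2007). Estimating a Polya frequency
function$_2$. In \emph{Complex Datasets and Inverse Problems}, IMS Lecture
Notes Monogr. Ser. \textbf{54}, 239--249.

\bibitem[Payne(1976)]{Payne}
Payne, L.~E. (1976). Some remarks on maximum principles.
\emph{J. Analyse Math.} \textbf{30}, 421--433.

\bibitem[Rockafellar(1970)]{Rock}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Whitt(2002)]{Whitt}
Whitt, W. (2002). \emph{Stochastic-Process Limits}. Springer, New York.

\end{thebibliography}
\end{document}
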